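# Exact Interpolation Threshold for DMRG-like Training of Deep Tensor Neural Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Tensor neural networks (TNNs) store their weights as matrix product operators (MPOs) and can be trained by two-site sweeps of gradient steps and SVD truncations. The evidence that these sweeps minimize the loss has been numerical. We determine the exact bond dimension at which they can fit arbitrary labels, for deep nonlinear TNNs of polynomial width with frozen dense layers and biases and a large output gain. Let $P$ be the number of MPO parameters modulo gauge, and $M$ the number of real labels. If $P<M$, the loss stays bounded away from zero for almost all labels, whatever the algorithm. If $P\ge M$, the sweeps converge geometrically to zero loss. For sigmoid and tanh networks this holds from almost every initialization. For ReLU networks of fixed depth on any separated inputs, it holds from an explicit initialization with polynomially many sweeps. We also show that the data do not determine the entanglement entropy of the trained weights.

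## 1. Introduction

Replacing dense weight matrices by MPOs greatly reduces the number of trainable parameters of a neural network [1]. It also gives access to the density matrix renormalization group (DMRG) [2], which Stoudenmire and Schwab adapted to single-layer supervised learning [3]. Jahromi and Orús [4] extended the two-site sweep to networks with several nonlinear MPO layers. They tested it on regression and classification, and used the entanglement of the weights as a diagnostic. Their work leaves open whether the sweep reaches a global minimum, and which bond dimension it needs.

Most rigorous results on tensor networks concern multilinear models. They include local convergence of alternating schemes [5], recovery from linear measurements [6], conditional results on loss landscapes [7], and the tangent kernel at infinite bond dimension [8]. For nonlinear networks with Tucker layers, Zangrando et al. prove descent and convergence to stationarity [9].

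For dense networks, convergence to zero loss follows from a well-conditioned Jacobian [10–12]. Bombari, Amani and Mondelli [13] obtain it for deep smooth networks on $n$ random inputs when the number of parameters grows faster than $n\log^8n$. They start from zero output and amplify the last layer. Madden and Thrampoulidis [14] use the generic rank of the Jacobian to show that two-layer interpolants exist with about $2n$ parameters.

In this paper we prove global convergence of the two-site sweep with no excess of trainable parameters. The condition is $P\ge M$, with no logarithmic or constant factor, and every site of every layer counts toward $P$. The inputs need not be random or generic. Like [13], we work in the lazy regime of Chizat, Oyallon and Bach [12], with zero initial output and a large gain. Our wide frozen layers do not depend on the labels, so the comparison with dense networks concerns trained parameters only.

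The proof has two new parts. First, we control the SVD truncation, including in the non-orthogonal gauge of [4]. Second, we construct an MPO whose tangent space has a basis of Pauli strings, and show that these directions act independently on the data.

Sec. 2 defines the model and gives the lower bound. Sec. 3 analyzes the sweep and constructs the MPO. Sec. 4 treats sigmoid networks and their entanglement, and Sec. 5 treats ReLU networks. Sec. 6 discusses the scope of the results.

## 2. Tensor Neural Networks

### 2.1 MPO weights

Let $D=2^N$ with $N\ge2$, and index coordinates by $m\in\mathbb F_2^N$. We give $D\times D$ matrices the inner product $D^{-1}\operatorname{tr}(E^TE')$. The real Pauli strings

$$(U_vx)_m=(-1)^{t\cdot m}x_{m+s},\qquad v=(s,t)\in\mathbb F_2^N\times\mathbb F_2^N,$$

form an orthonormal basis of Kronecker products. We read $v$ as a word of $N$ letters in $\{0,1,2,3\}$, where $0$ is the identity. A weight matrix is then a tensor with $N$ legs of dimension four. The symbol $\|\cdot\|$ denotes the Euclidean norm for vectors, cores and weights, and the operator norm for other linear maps.

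Fix $1\le\chi\le4^{\lfloor N/2\rfloor}$ and set $r_k=\min(\chi,4^k,4^{N-k})$. An MPO $W$ is the contraction of cores $w_k$ of size $r_{k-1}\times4\times r_k$. Its unfolding at bond $k$ factors as $W_{(k)}=EL_k\,ER_k$. Here the environment $EL_k$ contracts the first $k$ cores and $ER_k$ contracts the rest.

The MPOs with unfolding ranks exactly $r_k$ form a manifold [15], whose closure is the set of all these MPOs. For $L$ layers its dimension is

$$P=L\Big(\sum_{k=1}^N4r_{k-1}r_k-\sum_{k=1}^{N-1}r_k^2\Big)=L\chi^2\big(3N-3\log_2\chi+O(1)\big).\tag{1}$$

Let $\pi_k$ and $\pi_k'$ project onto the column and row spaces of $W_{(k)}$, with $\pi_0=\pi_N'=1$. The one-site and two-site projectors are

$$Q_k=\pi_{k-1}\otimes I_4\otimes\pi_k',\qquad\Pi_k=\pi_{k-1}\otimes I_4\otimes I_4\otimes\pi_{k+1}'.$$

We extend them by zero to the other layers. Note that $Q_k,Q_{k+1}\preceq\Pi_k$.

### 2.2 Network and loss

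As in [4], a frozen dense layer is followed by $L$ MPO layers $\theta=(W^1,\dots,W^L)$ and a dense readout:

$$x^0=Az,\qquad h^l=W^lx^{l-1}+b^l,\qquad x^l=\sigma(h^l),\qquad f(\theta;z)=\gamma Vx^L\in\mathbb R^q.$$

The data are inputs $z_1,\dots,z_n$ and a label vector $y\in\mathbb R^M$, where $M=nq$. Only the MPOs are trained. A trainable readout of width $D\ge n$ could fit the labels by itself, and would hide the role of $\chi$.

Let $\theta_0$ be the initial weights, and let $X$ be the $D\times n$ matrix with columns $x^L(\theta_0;z_i)$. We choose

$$V=D^{-1/2}Z(I-\Pi_X),\tag{2}$$

where $Z$ is a $q\times D$ matrix and $\Pi_X$ projects onto the range of $X$. This choice does not use the labels.

Write $F(\theta)=(Vx^L(\theta;z_i))_{i\le n}$, so that $F(\theta_0)=0$. Let $J(\theta)$ be the derivative of $F$ with respect to unconstrained weight matrices. We minimize

$$\mathcal L=\tfrac12\|e\|^2,\qquad e=F(\theta)-y/\gamma.$$

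This is the mean-squared error up to a factor that only rescales the learning rate.

### 2.3 The counting bound

**Theorem 1.** *Let $\sigma$ be ReLU, the logistic sigmoid or tanh. Fix the inputs and any $A,b^l,V,\gamma$. If $P<M$, then for Lebesgue-almost every $y$ the infimum of $\mathcal L$ over all MPO weights is positive.*

*Proof.* The weights form a semialgebraic set of dimension $P$. The map $F$ is definable in the real exponential field, which is o-minimal [16]. In such a structure, neither images nor closures increase dimension [17, Ch. 4]. The closure of the set of attainable outputs therefore has dimension less than $M$, and so has measure zero. ∎

The rest of the paper shows that the sweep attains this bound.

## 3. DMRG-like Algorithm for TNNs

### 3.1 Two-site update

An update at bond $k$ forms the bond tensor $B=w_kw_{k+1}$. It replaces $B$ by a best rank-$r_k$ approximation $B'$ of $B-\alpha\nabla_B\mathcal L$, computed by SVD. We consider two gauges.

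- In the *symmetric gauge* of [4], each new core receives the square roots of the singular values. No orthogonalization is done.
- In the *canonical gauge* of standard DMRG, both environments are made isometric before the update.

There are $K=L(N-1)$ bonds. A *sweep* is any sequence of updates that visits each bond once or twice, for example left to right and back in each layer.

### 3.2 Convergence of the sweeps

A superscript $0$ denotes a quantity at $\theta_0$, and $J_0=J(\theta_0)$.

**Proposition 2.** *Let $0<\tau\le1$, $0<\mu\le\Lambda$ and $R,H>0$. Assume that:*

1. *each initial unfolding $W^0_{(k)}$ has $r_k$ singular values of size at least $\tau$;*
2. *$J$ is $H$-Lipschitz within distance $R$ of $\theta_0$;*
3. *$\sum_{\rm sites}\|Q^0J_0^Te\|^2\ge\mu^2\|e\|^2$ for all $e\in\mathbb R^M$, and $\sum_{\rm bonds}\|J_0\Pi^0\|^2\le\Lambda^2$.*

*Set $\nu=1$ in the canonical gauge. In the symmetric gauge set $\nu=4(\Omega+1)^N/\tau^2$, where $\Omega$ is the largest initial value of $\sum_k\|w_k\|^2$ over the layers. Let*

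$$\rho=\min\Big\{R,\ \frac\tau2,\ \frac1{3\sqrt\chi},\ \frac{\mu}{4\sqrt K\,(H+2\|J_0\|/\tau)}\Big\}.$$

*If $0<\alpha\le1/(10\nu^2\Lambda^2)$ and $\gamma\ge13K\nu^2\|y\|/(\mu\rho)$, then after $T$ sweeps*

$$\mathcal L\le\Big(1-\frac{\alpha\mu^2}{8\nu^2}\Big)^T\mathcal L(\theta_0).$$

*The weights converge to a point of zero loss within distance $13K\nu^2\|y\|/(\mu\gamma)$ of $\theta_0$.*

The proof adapts the path-length argument of [11] and the analysis of cyclic block descent in [18]. Here the blocks move and each step is truncated.

*Proof.* Write $\beta=\|B'-B\|$ for the size of an update. Steps 1–4 assume that the sizes so far sum to at most $\rho/\nu$. Step 5 proves this by induction.

*Step 1: environments.* Let $\mathcal E$ be the linear map from the bond tensor to $W$. We claim that its range is that of $\Pi_k$ and that its singular values lie in $[1/\nu,\nu]$.

If this held at all earlier updates, then $\|\theta-\theta_0\|\le\rho$. All unfoldings then have rank $r_k$, with nonzero singular values at least $\tau/2$. This identifies the range, and it settles the canonical gauge.

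In the symmetric gauge, the nuclear norm satisfies $2\|B\|_*\le\|w_k\|^2+\|w_{k+1}\|^2$, with equality for the new cores and $B'$. An update therefore raises $\sum_k\|w_k\|^2$ by at most

$$2\|B'-B\|_*\le2\sqrt{2\chi}\,\beta.$$

The sum thus stays below $\Omega+1$, and every environment has norm at most $(\Omega+1)^{N/2}$. Since $W_{(k)}=EL_kER_k$, every environment has smallest singular value at least $\frac\tau2(\Omega+1)^{-N/2}$. The map $\mathcal E$ is a tensor product of two environments and an identity, so the claim follows.

*Step 2: projectors.* The projectors $\pi_k$ and $\pi_k^0$ have equal rank. Hence

$$\|\pi_k-\pi_k^0\|=\|(I-\pi_k)\pi_k^0\|=\|(I-\pi_k)(W^0_{(k)}-W_{(k)})(W^0_{(k)})^+\|\le\rho/\tau,$$

and likewise for $\pi'_k$. For the current projectors and any $\theta'$ within $\rho$ of $\theta_0$, it follows that

$$\|J(\theta')Q-J_0Q^0\|,\ \|J(\theta')\Pi-J_0\Pi^0\|\le\zeta:=\frac{\mu}{4\sqrt K}.\tag{3}$$

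For the $j$th update of a sweep, let $\Lambda_j=\|J_0\Pi^0\|+\zeta$, with $\Pi^0$ taken at its bond. Then $(\sum_j\Lambda_j^2)^{1/2}\le\sqrt2\Lambda+\sqrt{2K}\zeta\le2\Lambda$.

*Step 3: one update.* Put $G=J^Te$ and $g=\mathcal E^TG=\nabla_B\mathcal L$. By the Eckart–Young theorem, $B'$ minimizes

$$\langle g,B'-B\rangle+\|B'-B\|^2/(2\alpha)$$

among matrices of rank at most $r_k$. Comparison with $B$ gives

$$\beta\le2\alpha\|g\|\le4\alpha\nu\Lambda\|e\|.\tag{4}$$

Varying only one of the two cores gives a linear space of such matrices that contains $B$. Let $\tilde Q$ project onto this space. The map $\mathcal E$ sends it onto the range of the corresponding one-site projector $Q$, so $\|\tilde Qg\|\ge\|QG\|/\nu$. Comparison with $B-\alpha\tilde Qg$ gives

$$\langle g,B'-B\rangle+\frac{\beta^2}{2\alpha}\le-\frac{\alpha\kappa^2}{2\nu^2},\qquad\kappa:=\max(\|Q_kG\|,\|Q_{k+1}G\|).$$

By (3), the residual changes by at most $\Lambda_j\nu\beta$. Inductively $\|e\|\le\|y\|/\gamma\le\mu\rho$, so $H\|e\|\le\Lambda^2$. Taylor's formula bounds the change of the loss by

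$$\langle g,B'-B\rangle+\tfrac12(H\|e\|+4\Lambda^2)\nu^2\beta^2\le\langle g,B'-B\rangle+\frac{\beta^2}{4\alpha}.$$

The loss therefore decreases by at least

$$\frac{\alpha\kappa^2}{2\nu^2}+\frac{\beta^2}{4\alpha}.\tag{5}$$

*Step 4: one sweep.* Let $e_j$ be the residual before update $j$, and let $d$ be the total decrease during the sweep. By (5) and Cauchy–Schwarz,

$$\sum_j\kappa_j^2\le\frac{2\nu^2d}\alpha,\qquad\sum_j\beta_j^2\le4\alpha d,\qquad\|e_j-e_1\|\le4\nu\Lambda\sqrt{\alpha d}.$$

Assign to each of the $LN\le2K$ sites an update $j$ at an adjacent bond. Each bond is used at most twice. By (3),

$$\|Q^0J_0^Te_1\|\le\kappa_j+\zeta\|e_1\|+\|J_0Q^0\|\,\|e_j-e_1\|.$$

We take the Euclidean norm over the sites and use assumption 3:

$$\mu\|e_1\|\le\nu\sqrt{d/\alpha}\,\big(2+4\sqrt2\,\alpha\Lambda^2\big)+\tfrac{\sqrt2}4\mu\|e_1\|.$$

Since $\alpha\Lambda^2\le1/10$, this implies

$$\mu\|e_1\|\le4\nu\sqrt{d/\alpha},\tag{6}$$

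which is the stated contraction.

*Step 5: path length.* Let $e_{\rm end}$ be the residual after the sweep. From $d\le\|e_1\|(\|e_1\|-\|e_{\rm end}\|)$ and (6),

$$\sum_j\beta_j\le\sqrt{8K\alpha d}\le\frac{12\sqrt K\,\nu}{\mu}\big(\|e_1\|-\|e_{\rm end}\|\big).$$

The completed sweeps therefore contribute at most $12\sqrt K\nu\|y\|/(\mu\gamma)$ in total.

The bound (4) uses only the state before an update. By (4), the current sweep contributes at most $K\nu\|y\|/(\mu\gamma)$, including its next update. The total is at most $13K\nu\|y\|/(\mu\gamma)\le\rho/\nu$, which closes the induction. Each update moves $\theta$ by at most $\nu\beta$, so the weights converge within the stated distance. ∎

### 3.3 An MPO with a Pauli tangent basis

It remains to verify the assumptions when $P\ge M$. Let $k_0=\max(1,\lceil\log_4\chi\rceil)$, so that $N\ge2k_0$. Write each $j\in\{0,\dots,\chi-1\}$ in base four as $j=\sum_aj_a4^a$, and define

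$$v_j=j_0j_1\cdots j_{k_0-1}\,0\cdots0\,j_{k_0-1}\cdots j_1j_0,\qquad W^\tau=I+\tau\sum_{j=1}^{\chi-1}U_{v_j}.$$

Let $\theta^\tau=(W^\tau,\dots,W^\tau)$.

**Lemma 3.** *For $0<\tau\le1$, the weights $\theta^\tau$ satisfy assumption 1. There are $P/L$ distinct Pauli strings, independent of $\tau$, each of which lies in the range of some $Q_k$. The range of each $\Pi_k$ lies in the span of at most $16\chi^2$ strings.*

*Proof.* Let $\mathrm{Pre}_k$ and $\mathrm{Suf}_k$ be the sets of the first $k$ letters and the last $N-k$ letters of the words $v_j$. The column and row spaces of $W^\tau_{(k)}$ lie in their spans. This gives the last claim.

If $k\le N-k_0$, the suffixes are distinct and $|\mathrm{Pre}_k|=r_k$. The nonzero rows of the unfolding then have disjoint supports and norms at least $\tau$. So there are $r_k$ singular values of size at least $\tau$, and the column space is spanned by $\mathrm{Pre}_k$. The mirror statement holds for $k\ge k_0$. Every bond falls under one of these two cases.

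For $k_0\le k\le N+1-k_0$, the range of $Q_k$ is thus spanned by the $4r_{k-1}r_k$ words of

$$S_k=\mathrm{Pre}_{k-1}\times\{0,1,2,3\}\times\mathrm{Suf}_k.$$

For $k>k_0$, a word of $S_k$ belongs to an earlier $S_j$ exactly when it lies in $\mathrm{Pre}_{k-1}\times\mathrm{Suf}_{k-1}$. Hence

$$\Big|\bigcup_kS_k\Big|=\sum_{k=k_0}^{N+1-k_0}4r_{k-1}r_k-\sum_{k=k_0}^{N-k_0}r_k^2.$$

This equals $P/L$. The other terms of (1) cancel in pairs, because $4r_{k-1}r_k=r_k^2$ for $k<k_0$, and symmetrically at the right end. ∎

### 3.4 Tensor gradients at the identity

Assume $P\ge M$. Fix a set $\mathcal I$ of $M$ pairs $(l,v)$, where $l$ is a layer and $v$ is a string from Lemma 3. These pairs give orthonormal directions in weight space. Let $\mathsf J(\theta)$ be the $M\times M$ restriction of $J(\theta)$ to them. At $\theta_0=\theta^\tau$, Lemma 3 gives

$$\sum_{\rm sites}\|Q^0J_0^Te\|^2\ge\|\mathsf J(\theta_0)^Te\|^2.\tag{7}$$

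At $\theta_*=(I,\dots,I)$ the neurons decouple. Coordinate $m$ depends only on $\omega_m=(A_m,b^1_m,\dots,b^L_m)$, where $A_m$ is row $m$ of $A$. For $\omega=(u,b^1,\dots,b^L)$ define the scalar functions

$$x_i^0=u\cdot z_i,\qquad h_i^l=x_i^{l-1}+b^l,\qquad x_i^l=\sigma(h_i^l),\qquad g_i^l=\prod_{k=l}^L\sigma'(h_i^k).$$

Define a $D\times nM$ matrix $\Phi$ and a $D\times n$ matrix $X_*$ by

$$\Phi_{m,(i,l,v)}=(-1)^{t\cdot m}g_i^l(\omega_m)\,x_i^{l-1}(\omega_{m+s}),\qquad(X_*)_{m,i}=x_i^L(\omega_m),$$

where $(l,v)\in\mathcal I$ and $v=(s,t)$. By the chain rule, the $M^2$ entries of $\mathsf J(\theta_*)$ are a rearrangement of the entries of

$$D^{-1/2}Z(I-\Pi_X)\Phi.\tag{8}$$

We will show that the columns of $[\Phi,X_*]$ are independent. For coefficient vectors $c$ and $a$, put $E_{il}=\sum_vc_{ilv}U_v$. Then $(\Phi c+X_*a)_m=Y(\omega_m)$, where

$$Y=\sum_{i,l}g_i^l\big(\varphi_{il}x_i^{l-1}+\psi_{il}\big)+\sum_ia_ix_i^L\tag{9}$$

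and

$$\varphi_{il}=(E_{il})_{mm},\qquad\psi_{il}=\sum_{m'\ne m}(E_{il})_{mm'}\,x_i^{l-1}(\omega_{m'}).\tag{10}$$

These coefficients do not involve $\omega_m$. The problem thus reduces to a single chain of scalar neurons.

## 4. Sigmoid TNNs

### 4.1 Convergence from almost every initialization

**Theorem 4.** *Let $\sigma$ be bounded and real analytic with $\sigma'>0$, such as the logistic sigmoid or tanh. Let the inputs be distinct and nonzero, and assume*

$$P\ge M,\qquad D\ge n(M+1)^4.$$

*For Lebesgue-almost every choice of $A$, $b^l$, $Z$ and the initial cores, and in either gauge, there are $\alpha_0,\gamma_0,c_0>0$ with the following property. For all $y$, all $0<\alpha\le\alpha_0$ and all $\gamma>\gamma_0\|y\|$, the loss after $T$ sweeps is at most $(1-c_0\alpha)^T\mathcal L(\theta_0)$. The weights converge to an interpolant at distance $O(\|y\|/\gamma)$ from $\theta_0$.*

*Proof. Step 1: if the function (9) vanishes identically, then $\varphi=\psi=0$ and $a=0$.* Put

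$$Y_i^1=\varphi_{i1}x_i^0+\psi_{i1},\qquad Y_i^l=\varphi_{il}\sigma(h_i^{l-1})+\psi_{il}+\sigma'(h_i^{l-1})Y_i^{l-1}.$$

Then $Y_i^l$ does not depend on $b^l,\dots,b^L$, and

$$Y=\sum_i\big[\sigma'(h_i^L)Y_i^L+a_i\sigma(h_i^L)\big].$$

The function $\sigma'$ is integrable, and its Fourier transform is nonzero near the origin. Differentiate $Y=0$ in $b^L$ and take the distributional Fourier transform in that variable. For $\xi$ near zero we obtain

$$\sum_i(a_i+\mathrm i\xi Y_i^L)\,e^{\mathrm i\xi x_i^{L-1}}=0.$$

For a dense set of $u$ the numbers $x_i^{L-1}$ are distinct, because $\sigma$ is injective. Exponentials with distinct frequencies are linearly independent over the polynomials. Hence $a_i=0$ and, by continuity, $Y_i^L\equiv0$.

The functions $1,\sigma,\sigma'$ are linearly independent. Otherwise $\sigma$ would be affine, or an exponential plus a constant, and could not be both bounded and nonconstant. If $l\ge2$ and $Y_i^l\equiv0$, varying $b^{l-1}$ therefore gives $\varphi_{il}=\psi_{il}=0$ and $Y_i^{l-1}\equiv0$. Finally, $Y_i^1\equiv0$ gives $\varphi_{i1}=\psi_{i1}=0$, since $z_i\ne0$.

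*Step 2: $[\Phi,X_*]$ has full column rank for some choice of the $\omega_m$.* Let $\mathcal T$ consist of $0$ and the shifts $s$ that occur in $\mathcal I$. Then $|\mathcal T|\le M+1$, and row $m$ depends only on the variables indexed by $m+\mathcal T$.

Suppose that $j<n(M+1)$ independent rows have been fixed, using disjoint sets $m+\mathcal T$. Choose $(c,a)\ne0$ orthogonal to these rows. Call $m$ *useful* if $a\ne0$ or if row $m$ of some $E_{il}$ is nonzero.

There are at least $D/M$ useful indices. To see this, let $E\ne0$ be a combination of at most $M$ Pauli strings. Its squared row norms have average $\|E\|^2$, and each is at most $M\|E\|^2$ by Cauchy–Schwarz.

At most $j(M+1)^2<D/M$ indices $m$ have a set $m+\mathcal T$ that meets an earlier one. So some useful $m$ has all its variables still free. Each $x_i^{l-1}$ is nonconstant, so by (10) we can choose the variables other than $\omega_m$ to make $(\varphi,\psi,a)\ne0$. By Step 1 we can then choose $\omega_m$ with $Y(\omega_m)\ne0$. The new row is independent of the earlier ones. Repeating this gives $n(M+1)$ independent rows.

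*Step 3: generic parameters.* With these $\omega_m$ and $\theta_0=\theta_*$, the matrix $(I-\Pi_X)\Phi$ has full column rank. By (8), some $Z$ makes $\mathsf J(\theta_*)$ the identity. By continuity, for $\theta_0=\theta^\tau$ with small $\tau>0$, the matrix $X$ has full rank and $\mathsf J(\theta_0)$ is invertible.

Let $\mathcal J$ be the Jacobian of $F$ with respect to the cores at initialization. When the unfoldings have full ranks, variations of core $k$ span the range of $Q_k$. So $\mathcal J$ has rank $M$ at the point just constructed.

As in [14], we pass from one point to almost all points by analyticity. We have

$$\det(X^TX)\,\Pi_X=X\operatorname{adj}(X^TX)X^T.$$

Hence $\det(X^TX)^{2M}\det(\mathcal J\mathcal J^T)$ is real analytic in $A,b^l,Z$ and the cores. It is nonzero at one point, and therefore almost everywhere.

By Lemma 3, almost all cores also give unfolding ranks $r_k$. At such points the quadratic form in assumption 3 is positive definite. All assumptions of Proposition 2 then hold with constants that do not depend on $y$. ∎

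### 4.2 Entanglement entropy

The entropy at a bond is $-\sum_j\lambda_j^2\log\lambda_j^2$, where the $\lambda_j$ are the singular values of $W_{(k)}/\|W\|$. In [4] its value after training is read as a measure of correlations in the data. Theorem 4 shows that such a reading must depend on the initialization and the gain.

**Corollary 5.** *Under the hypotheses of Theorem 4, the following holds for almost every $(A,b^l,Z)$, every $y$ and every $\varepsilon>0$. For some initialization, gain and learning rate, the sweep converges to an interpolant with entropy below $\varepsilon$ at every bond. For some other choice, it converges to an interpolant with entropy above $\log\chi-\varepsilon$ at every bond $k_0\le k\le N-k_0$.*

*Proof.* The identity has zero entropy. The MPO $W^\tau$ with $\tau=1$ has $\chi$ equal singular values at each of the stated bonds. By Fubini's theorem, the initial cores covered by Theorem 4 are dense for almost every $(A,b^l,Z)$. Start close to either MPO and take $\gamma$ large. The limit is then as close to it as we wish, and the entropy is continuous at nonzero weights. ∎

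## 5. ReLU TNNs

In this section $c$ and $C$ denote positive constants that depend only on $L$ and may change from line to line. The entries of $A$, $b^l$ and $Z$ are independent standard Gaussians.

The inputs are unit vectors with $\|z_i-z_j\|\ge\delta$ for $i\ne j$, where $0<\delta\le1$. Any distinct inputs take this form after rescaling and appending one coordinate. We put $\eta=\delta/n$.

**Theorem 6.** *Let $\sigma$ be ReLU and $0<p<1$. Assume*

$$P\ge M,\qquad D\ge\frac{Cn^4(M+n^2/\delta^2)^2}{p\,\delta^2},$$

*and initialize at $\theta^\tau$ with $0<\tau\le cD^{-8}$. With probability at least $1-p$, the following holds simultaneously for all $y$ and all $\gamma>CD^{11}\|y\|/\tau$. In the canonical gauge with $\alpha=cp/(\chi^2NM)$, the weights converge to an interpolant. For $0<\varepsilon<1$, we have $\mathcal L\le\varepsilon\mathcal L(\theta_0)$ after*

$$\Big\lceil\frac{C\chi^2N\,nM^2}{\delta\,p^3}\log\frac1\varepsilon\Big\rceil$$

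*sweeps. On the same event the symmetric gauge also converges geometrically, with $\alpha$ and $\gamma$ as in Proposition 2.*

Thus $N=O(\log(2M/\delta p))$ sites suffice, and the whole training then takes polynomially many arithmetic operations and SVDs.

### 5.1 Separating samples and layers

We need a quantitative form of Step 1 above. Isolating the discontinuity of one sample is a known technique for shallow ReLU kernels [10]. Here the biases also let us separate the layers.

**Lemma 7.** *For standard Gaussian $\omega$ and fixed coefficients, the function (9) satisfies*

$$\mathbb E\,Y^2\ge c\eta\,\big(\|\varphi\|^2+\|\psi\|^2+\eta^2\|a\|^2\big).$$

*Proof.* Fix a layer $l$. Let $\ell=c_1\eta$, with $c_1\le1/2$ to be chosen. Let $\mathcal B_i$ be the event that $x_i^0\in[1,2]$ and $b^k\in(0,1)$ for all $k\ne l$. Let $\mathcal A_i\subset\mathcal B_i$ also require $|x_i^0-x_j^0|\ge2\ell$ for all $j\ne i$. Each difference is Gaussian with standard deviation at least $\delta$, so

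$$\mathbb P(\mathcal B_i\setminus\mathcal A_i)\le2n\ell/\delta=2c_1.$$

On $\mathcal A_i$, regard $Y$ as a function of $b^l$. It is piecewise affine, with breakpoints among the numbers $-x_j^{l-1}$. For $l\ge2$,

$$x_j^{l-1}=(x_j^0+b^1)_++b^2+\dots+b^{l-1}.$$

So for every $l$, the breakpoint of sample $i$ is at distance at least $2\ell$ from all the others. Its modulus is at most $L+1$. The jump of $Y$ there is

$$\Delta_i=\sum_{k\le l}\big[\varphi_{ik}(x_i^0+b^1+\dots+b^{k-1})+\psi_{ik}\big].$$

If $l=L$, the slope also changes there by $a_i$.

For any affine function, minimizing over either coefficient shows that

$$\int_0^\ell(p_0+p_1t)^2\,dt\ge\max\{\ell p_0^2/4,\ \ell^3p_1^2/12\}.$$

Apply this on both sides of each isolated breakpoint. The intervals do not overlap, and the density of $b^l$ on them is at least $c$. Therefore

$$\mathbb EY^2\ge c\ell\sum_i\mathbb E[1_{\mathcal A_i}\Delta_i^2],\qquad\text{and, for }l=L,\qquad\mathbb EY^2\ge c\ell^3\sum_i\mathbb P(\mathcal A_i)\,a_i^2.\tag{11}$$

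The jump $\Delta_i$ is affine in $(x_i^0,b^1,\dots,b^{l-1})$. Let $\mathbf v_i$ be its coefficient vector, including the constant term. The Gaussian density is bounded below on the box $\mathcal B_i$, so $\mathbb E[1_{\mathcal B_i}\Delta_i^2]\ge c\|\mathbf v_i\|^2$. Also $\Delta_i^2\le C\|\mathbf v_i\|^2$ on that box. For $c_1$ small enough, we get $\mathbb P(\mathcal A_i)\ge c$ and

$$\mathbb E[1_{\mathcal A_i}\Delta_i^2]\ge c\|\mathbf v_i\|^2\ge c\Big[\Big(\sum_{k\le l}\varphi_{ik}\Big)^2+\Big(\sum_{k\le l}\psi_{ik}\Big)^2\Big].$$

Each $\varphi_{il}$ and $\psi_{il}$ is a difference of two such partial sums. Averaging the $L+1$ inequalities (11) proves the lemma. ∎

### 5.2 Proof of Theorem 6

We use the following theorem of Sankar, Spielman and Teng [19, Thm. 3.3]. Let an $M\times M$ matrix have independent Gaussian entries with variance $\varsigma^2$ and arbitrary means. Then its smallest singular value satisfies

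$$\mathbb P(s_{\min}\le t)\le2.35\sqrt M\,t/\varsigma.\tag{12}$$

We will exclude five events of probability at most $p/5$ each. The hypotheses imply that $M$, $1/p$, $1/\eta$ and $\chi$ are at most $D$, and that $K\le LD$.

*Step 1: the Gram matrix.* Let $\Psi=D^{-1/2}[\Phi,X_*/\eta]$. In (10), independence and $\operatorname{Var}x_i^{l-1}\ge c$ give

$$\mathbb E\psi_{il}^2\ge c\sum_{m'\ne m}(E_{il})_{mm'}^2.$$

Apply Lemma 7 to $\omega_m$, conditionally on the other variables, and average over $m$. Since the Pauli strings are orthonormal,

$$\mathbb E\,\Psi^T\Psi\succeq\lambda I,\qquad\lambda=c\eta.$$

Each entry of $\Psi^T\Psi$ is an average over $m$. The $m$th term involves only variables in the coset $m+\{0,s,s',s+s'\}$, where $s,s'$ are the shifts of the two columns. Different cosets are independent, and the $x_i^l$ have bounded fourth moments. The entry thus has variance at most $C/D$, multiplied by $\eta^{-2}$ for each of its columns that comes from $X_*$. Consequently

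$$\mathbb E\|\Psi^T\Psi-\mathbb E\Psi^T\Psi\|_F^2\le C(nM+n/\eta^2)^2/D.$$

By Markov's inequality and the bound on $D$, we have $s_{\min}(\Psi)\ge\sqrt{\lambda/2}$ except with probability $p/5$.

*Step 2: smoothness.* Except with probability $(n+L+nL)/D\le p/5$,

$$|x_i^0(\omega_m)|\le D,\qquad|b_m^l|\le D,\qquad|h_i^l(\omega_m)|\ge D^{-2}\qquad\text{for all }i,l,m.$$

The first two bounds use Chebyshev's inequality, and the third uses the bounded density of $b^l_m$. Also $\|Z\|\le D$ except with probability $q/D\le p/5$.

Every weight matrix satisfies $\|Ex\|_\infty\le D\|E\|\,\|x\|_\infty$. Suppose $\|\theta-\theta_*\|\le1/D$. By induction over the layers, the hidden values on the training inputs are at most $CD$. They and the pre-activations move by at most $CD^2\|\theta-\theta_*\|$.

Hence no pre-activation changes sign within distance $2R$ of $\theta_*$, where $R=cD^{-4}$. In that ball each coordinate of $x^L$ is a polynomial in $\theta$. Its first and second derivatives are bounded by $CD^2$ and $CD^3$. By (2), we have $\|J\|\le CD^5$ there, and we may take $H=CD^5$.

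Since $\|\theta^\tau-\theta_*\|\le\tau\sqrt{LD}\le R$, assumption 2 of Proposition 2 holds. Moreover

$$\sqrt K\,\|J_0-J(\theta_*)\|\le C\tau D^6.\tag{13}$$

*Step 3: the lower bound in assumption 3.* Replacing $X_*$ by $X$ changes $\Psi$ by at most $C\tau D^4$. Its smallest singular value therefore stays at least $\sqrt\lambda/2$. Minimizing over the coefficients of the columns of $X$ gives

$$D^{-1}\Phi^T(I-\Pi_X)\Phi\succeq(\lambda/4)I.$$

This conclusion uses only events that depend on the $\omega_m$, so we may condition on those variables.

By (8), the entries of $\mathsf J(\theta_*)$ are then jointly Gaussian, with covariance at least $(\lambda/4)I$. In distribution, $\mathsf J(\theta_*)$ is the sum of a matrix with independent $\mathcal N(0,\lambda/4)$ entries and a matrix independent of it. By (12), except with probability $p/5$,

$$s_{\min}(\mathsf J(\theta_*))\ge2\mu,\qquad\mu:=cp\sqrt{\eta/M}\ge cD^{-2}.$$

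The bound on $\tau$ makes (13) at most $\mu$. Thus $s_{\min}(\mathsf J(\theta_0))\ge\mu$, and (7) gives the lower bound.

*Step 4: the upper bound in assumption 3.* We have $|g_i^l|\le1$ and $\mathbb E(x_i^{l-1})^2\le L$. So any Pauli direction in any layer satisfies $\mathbb E\|J(\theta_*)U_v\|^2\le ML$. By Lemma 3 and Markov's inequality,

$$\sum_{\rm bonds}\|J(\theta_*)\Pi^0\|^2\le80\chi^2KML/p$$

except with probability $p/5$. By (13), we may take $\Lambda^2=C\chi^2NM/p$.

*Step 5: conclusion.* Lemma 3 supplies assumption 1. The bounds above give

$$\rho\ge c\tau D^{-15/2},\qquad\frac{13K}{\mu\rho}\le\frac{CD^{11}}{\tau}.$$

Proposition 2 now applies in either gauge. In the canonical gauge, each sweep multiplies the loss by at most $1-c\mu^2/\Lambda^2$, and

$$\frac{\Lambda^2}{\mu^2}\le\frac{C\chi^2N\,nM^2}{\delta p^3}.$$

This is the stated number of sweeps. ∎

## 6. Conclusions and outlook

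For the sigmoid, tanh and ReLU networks studied here, the smallest bond dimension that fits arbitrary labels is exactly the smallest $\chi$ with $P\ge M$. The two-site sweep finds an interpolant at that bond dimension. When $N-\log_2\chi$ is large, the threshold reads

$$3L\,(N-\log_2\chi)\,\chi^2\approx M.$$

Each MPO degree of freedom therefore stores one real label. For sigmoid and tanh networks, the same labels can be fitted with entanglement entropy close to zero or close to $\log\chi$.

The results concern the squared training loss in the lazy regime. They make no claim about test error, and they do not cover the narrow networks in the experiments of [4]. Some width condition is necessary: for $L=1$ the output depends only on $W^1A$, so $D$ times the input dimension must be at least $M$. We have not optimized the exponents in the width and the gain, and our polynomial bound is proved only in the canonical gauge. It remains open whether the sweep reaches the same threshold at bounded gain, where the features change appreciably during training.
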